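\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Cq}{C_{2,q'}}
\newcommand{\one}{\mathbf 1}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{\emph{#1}}\hskip 2mm}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\hskip 2mm}

\title{A short proof of the capacitary estimates\\ for maximal solutions of $\Delta u=u^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marcus and V\'eron, following Dhersin--Le Gall and Labutin, showed that for $q\ge N/(N-2)$ the maximal solution of $\Delta u=u^q$ outside a closed subset of $\R^N$ is comparable to a Wiener sum of Bessel capacities. We give a short proof of this theorem, the critical exponent included. Both inequalities come from Green's formula. For the lower one, the Green function of the linearized equation supplies a single test function for the capacities at all relevant scales, so that neither capacitary measures nor equations with measure data are needed. The same computations give the pointwise Wiener criterion and the uniqueness theorem for large solutions.

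\medskip\noindent
\textbf{R\'esum\'e.} Nous red\'emontrons, \`a l'aide de la formule de Green, l'encadrement capacitaire de la solution maximale de $\Delta u=u^q$ d\^u \`a Marcus et V\'eron, ainsi que le crit\`ere d'explosion et le th\'eor\`eme d'unicit\'e qui l'accompagnent.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}
Il s'agit de comparer la solution maximale $U_F$ de \eqref{eq} hors d'un ferm\'e $F$ \`a la somme de Wiener $W_F$ d\'efinie par \eqref{W}. Pour minorer $U_F$, on lin\'earise l'\'equation. La fonction de Green de $-\Delta+qu^{q-1}$ fournit une fonction test pour les capacit\'es de toutes les petites couronnes, et la contribution des grandes couronnes est major\'ee par une s\'erie g\'eom\'etrique. Pour majorer $U_F$, on applique la formule de Green et l'in\'egalit\'e de Young avec une seule fonction de troncature. Les Th\'eor\`emes \ref{t:wiener} (explosion en un point) et \ref{t:unique} (unicit\'e) reposent sur les m\^emes calculs.

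\section{Introduction}
This note is concerned with non-negative solutions of
\begin{equation}\label{eq}
-\Delta u+u^q=0
\end{equation}
in $D=\R^N\setminus F$, where $N\ge3$, $q>1$ and $F$ is closed. By the bounds of Keller \cite{Ke} and Osserman \cite{Os}, one of these solutions, $U_F$, dominates all the others. A solution is called \emph{large} if it tends to infinity at each point of $\partial D$.

When $q<q_c:=N/(N-2)$ a single point can carry a singularity, and $U_F$ is large whatever $F$ may be. When $q\ge q_c$ the size of $U_F$ is governed by the Bessel capacity $\Cq$, $q'=q/(q-1)$. Baras and Pierre \cite{BP} identified the removable compact sets as those of zero capacity. For $q=2$, Dhersin and Le Gall \cite{DL} used the Brownian snake to estimate $U_F$ from both sides and to derive a Wiener test for its blow-up. Labutin \cite{La} treated general $q$ analytically, with bounds that match when $q>q_c$. Matching bounds for all $q\ge q_c$ were announced by Marcus and V\'eron in \cite{MV2} and proved in \cite[Sections 2--3]{MV3}. Their proof simplifies Labutin's and is the simplest earlier one that we know.

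The longer half of that proof is the lower estimate. One places a capacitary measure on each dyadic piece of $F$ and solves $-\Delta u+u^q=\mu$ with a weighted sum of these measures as datum. One must then control the absorption term, in which all the pieces interact. The same scheme is used for quasilinear equations in \cite{NV}.

Here we argue in the opposite direction. We start from the solution and read off from it a test function for the capacities. Two observations suffice.
\begin{itemize}
\item[(a)] Green's formula for $-\Delta+qu^{q-1}$, applied to the Newtonian kernel, produces the test function. Applied to $u$, it bounds the energy of that function by the value of $u$ at the pole.
\item[(b)] By H\"older's inequality, the test function can be localized to each shell below a radius determined by its energy. The larger shells contribute only a geometric series.
\end{itemize}
This removes from the proof the dual description of capacity, the theory of equations with measure data, and the estimates of the nonlinear interaction between shells. Schr\"odinger operators with potential proportional to $u^{q-1}$ are familiar from the study of boundary traces \cite{DK,M,AM}. We have not seen them used in this way to estimate $U_F$.

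Our upper estimate is a shortening of known arguments. It uses a power of a cut-off function and Young's inequality, as in \cite{BP,La,MV3}, and Green's formula plays the part that It\^o's formula has in \cite{DL}. We treat all the shells at once, and so do without the Harnack inequality and the subadditivity of $F\mapsto U_F$ used in \cite{MV3}.

Finally, we recover the pointwise Wiener criterion and the uniqueness theorem of \cite{MV2}. The construction by measures also shows that $U_F$ is $\sigma$-moderate; we do not reprove that statement.

\section{Statement of main results}
From now on $N\ge3$, $q\ge q_c$, and $F\subsetneq\R^N$ is closed, possibly unbounded. We write
\[
p=q',\qquad \alpha=\frac2{q-1}=2p-2 .
\]
The letter $C$ stands for positive constants depending only on $N$ and $q$. Let $g(z)=c_N|z|^{2-N}$ and $G_2$ be the fundamental solutions of $-\Delta$ and $1-\Delta$. The Bessel capacity is
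\[
\Cq(K)=\inf\bigl\{\|h\|_{L^p}^p:\ h\ge0,\ G_2*h\ge1\text{ on }K\bigr\}.
\]
It is monotone, subadditive, translation invariant and finite on bounded sets. For $x\in\R^N$ and $m\in\Z$ let $T_m(x)=\{z:2^{-m-1}\le|z-x|\le2^{-m}\}$, $F_m(x)=F\cap T_m(x)$, and
\begin{equation}\label{W}
W_F(x)=\sum_{m\in\Z}2^{m\alpha}\,\Cq\bigl(2^mF_m(x)\bigr).
\end{equation}
The three theorems below are those of Marcus and V\'eron \cite{MV2}. The first is the main one.

\begin{theorem}\label{t:main}
There is a constant $c=c(N,q)$ such that
\[
c^{-1}W_F(x)\le U_F(x)\le c\,W_F(x)\qquad\text{for all }x\in D.
\]
\end{theorem}

Besides Green's formula in smooth domains, the proof uses the following classical facts.
\begin{itemize}
\item[(A)] $G_2>0$, $g\le CG_2$ in the unit ball, and $\|G_2*h\|_{W^{2,p}}\le C\|h\|_{L^p}$ \cite[Section 1.2]{AH}.
\item[(B)] In a bounded smooth domain $\Omega$, for each constant $k>0$, equation \eqref{eq} has a unique positive solution $u_{\Omega,k}\in C^\infty(\overline\Omega)$ equal to $k$ on $\partial\Omega$. The function $u_\Omega=\sup_ku_{\Omega,k}$ is finite in $\Omega$ \cite{Ke,Os}. If such domains $\Omega\Subset D$ exhaust a component of $D$, then $u_\Omega\downarrow U_F$ in that component. This is the usual construction of $U_F$.
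\end{itemize}

The second theorem locates the points of blow-up. At interior points of $F$ the condition on the limit is understood to hold vacuously.

\begin{theorem}\label{t:wiener}
Let $y\in F$. Then $U_F(x)\to\infty$ as $D\ni x\to y$ if and only if $W_F(y)=\infty$.
\end{theorem}

The last statement refers to the fine topology associated with $\Cq$ \cite[Chapter 6]{AH}, which plays no role in the first two.

\begin{theorem}\label{t:unique}
Suppose that $D$ is bounded. Let $F_0$ be the fine interior of $F$ and $\tilde F_0$ the fine closure of $F_0$. If $\Cq(F\setminus\tilde F_0)=0$, then every large solution in $D$ equals $U_F$.
\end{theorem}

\section{Proofs}
We always translate the point under consideration to the origin. We write $B_r=B_r(0)$, $T_m=T_m(0)$, $F_m=F_m(0)$ and
\[
a_m=\Cq(2^mF_m),\qquad A_m=\{z:2^{-m-2}<|z|<2^{-m+1}\}.
\]
No point lies in more than three of the shells $A_m$. For a measurable $f\ge0$ put
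\[
\E(f)=\int_{\R^N}f^pg\,dz,\qquad f^{(m)}(z)=2^{-2m}f(2^{-m}z).
\]
A change of variables gives
\begin{equation}\label{scale}
\E(f)=2^{m\alpha}\,\E\bigl(f^{(m)}\bigr),
\end{equation}
which accounts for the weights in \eqref{W}.

\head{Proof of Theorem \ref{t:main}.}
Let $0\in D$. The first two lemmas are observations (a) and (b) of the introduction.

\begin{lemma}\label{l:green}
Let $\Omega\ni0$ be a bounded smooth domain and $u=u_{\Omega,k}$. There are a function $f\ge0$ vanishing outside $\Omega$ and a measure $\omega\ge0$ on $\partial\Omega$ such that
\[
\E(f)\le Cu(0),\qquad \omega(\partial\Omega)\le\frac{u(0)}k,\qquad g=g*(gf)+g*\omega\quad\text{in }\R^N\setminus\overline\Omega .
\]
\end{lemma}

\begin{proof}
Let $V=qu^{q-1}$ and let $\varphi$ be the Dirichlet Green function of $L=-\Delta+V$ in $\Omega$ with pole at $0$. By the maximum principle $0\le\varphi\le g$. Hence $\omega=-\partial_\nu\varphi\,dS\ge0$, where $\nu$ is the outer normal. Green's formula reads
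\[
v(0)=\int_\Omega\varphi\,Lv\,dz+\int_{\partial\Omega}v\,d\omega,\qquad v\in C^2(\overline\Omega).
\]
Put $f=V\varphi/g$ in $\Omega$. For $y\notin\overline\Omega$ the function $v=g(y-\cdot)$ satisfies $Lv=Vv$, and this gives the third assertion. For $v=u$ we have $Lu=(q-1)u^q$, so
\[
u(0)=(q-1)\int_\Omega u^q\varphi\,dz+k\,\omega(\partial\Omega).
\]
This gives the first two, because $f^pg=q^pu^q(\varphi/g)^pg\le q^pu^q\varphi$.
\end{proof}

\begin{lemma}\label{l:sum}
If $f\ge0$ and $g*(gf)\ge g/2$ on $F$, except possibly on a set of capacity zero, then $W_F(0)\le C\E(f)$.
\end{lemma}

\begin{proof}
The exceptional set does not affect the numbers $a_m$, so we discard it. Assume that $E=\E(f)<\infty$. For $y\ne0$, H\"older's inequality for the measure $g\,dz$ gives
\begin{equation}\label{far}
\begin{split}
\int_{|z-y|\ge|y|/2}g(y-z)f(z)g(z)\,dz
&\le E^{1/p}\Bigl(\int_{|z-y|\ge|y|/2}g(y-z)^qg(z)\,dz\Bigr)^{1/q}\\
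&=C_1\bigl(|y|^\alpha E\bigr)^{1/p}g(y),
\end{split}
\end{equation}
with $C_1=C_1(N,q)$. Indeed, the last integral converges because $(N-2)q>2$; it is radial and homogeneous of degree $2-(N-2)q$ in $y$; and $2/q=\alpha/p$. Put $\Lambda=(4C_1)^p$.

Suppose first that $2^{m\alpha}\ge\Lambda E$, and let $y\in F_m$. Then \eqref{far} is at most $g(y)/4$, so the ball $|z-y|<|y|/2$ contributes at least $g(y)/4$ to $g*(gf)(y)$. This ball lies in $A_m$, and $g(z)\le2^{N-2}g(y)$ on it. Therefore
\[
\int_{|z-y|<|y|/2}g(y-z)f(z)\,dz\ge2^{-N}.
\]
After dilation by $2^m$, this and (A) show that $G_2*(Cf^{(m)}\one_{A_0})\ge1$ on $2^mF_m$. By the definition of capacity and \eqref{scale},
\[
2^{m\alpha}a_m\le C\,2^{m\alpha}\E\bigl(f^{(m)}\one_{A_0}\bigr)=C\,\E(f\one_{A_m}).
\]
These terms of $W_F(0)$ thus add up to at most $CE$.

For the other $m$ we use only $a_m\le\Cq(\overline B_1)$. Their contribution is at most
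\[
C\sum_{2^{m\alpha}<\Lambda E}2^{m\alpha}\le CE.\qedhere
\]
\end{proof}

\step{The lower estimate.}
Fix a bounded smooth domain $\Omega$ with $0\in\Omega\Subset D$. Since $\Omega$ is bounded and at positive distance from $F$, there is a constant $C_\Omega$ such that $g(y-z)\le C_\Omega\,g(y)$ for all $y\in F$ and $z\in\partial\Omega$. The measure in Lemma \ref{l:green} therefore satisfies
\[
g*\omega\le C_\Omega\frac{u_\Omega(0)}k\,g\le\frac g2\quad\text{on }F
\]
when $k$ is large. Then Lemma \ref{l:sum} applies and gives $W_F(0)\le C\E(f)\le Cu_\Omega(0)$, with $C$ independent of $\Omega$. By (B), $W_F(0)\le CU_F(0)$.

\medskip
For the opposite inequality we need cut-off functions. The next lemma is a form of Maz'ya's smooth truncation inequality; compare \cite[Section 3.3]{AH}.

\begin{lemma}\label{l:cut}
Let $K$ be compact, $b>\Cq(K)$, and let $0\le\chi\in C_c^\infty(\R^N)$ equal $1$ on $K$. There is a smooth $\xi\ge0$, supported in $\operatorname{supp}\chi$, such that $\xi>1$ on $K$ and
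\[
\|\xi\|_{W^{2,p}}^p+\int\frac{|\nabla\xi|^{2p}}{(1+\xi)^p}\,dz\le C(N,q,\chi)\,b .
\]
\end{lemma}

\begin{proof}
Take $h\ge0$ with $G_2*h\ge1$ on $K$ and $\|h\|_{L^p}^p<b$. By lower semicontinuity, $2G_2*h>1$ near $K$. Let $\xi$ be $\chi$ times a sufficiently fine mollification of $2G_2*h$. The first term is bounded by (A). If $I$ denotes the second, integration by parts and H\"older's inequality give
\[
(p-1)I=\int(1+\xi)^{1-p}\operatorname{div}\bigl(|\nabla\xi|^{2p-2}\nabla\xi\bigr)dz\le C\,I^{1/q}\|D^2\xi\|_{L^p}.
\]
Hence $I\le C\|D^2\xi\|_{L^p}^p$.
\end{proof}

\step{The upper estimate.}
For smooth $\eta\ge0$ put
\[
Q\eta=|\Delta\eta|+\frac{|\nabla\eta|}{|z|}+\frac{|\nabla\eta|^2}{1+\eta}.
\]
Choose numbers $b_m>a_m$ and let $S=\sum_m2^{m\alpha}b_m$. Fix $0\le\chi\in C_c^\infty(A_0)$ equal to $1$ on $T_0$. Let $\xi_m$ be given by Lemma \ref{l:cut} for $K=2^mF_m$ and $b=b_m$. Fix also a smooth $\theta\ge0$ equal to $0$ in $B_{1/2}$ and to $2$ outside $B_1$. For $j\ge1$ set
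\begin{equation}\label{eta}
\eta(z)=\theta(2^{-j}z)+\sum_{|m|\le j}\xi_m(2^mz).
\end{equation}
The summands are non-negative, and each point lies in the support of at most four of them. Hence, by \eqref{scale} and Lemma \ref{l:cut},
\begin{equation}\label{cost}
\E(Q\eta)\le C\Bigl(2^{-j\alpha}\E(Q\theta)+\sum_m2^{m\alpha}\E(Q\xi_m)\Bigr)\le C\,(2^{-j\alpha}+S).
\end{equation}

Since $0\notin F$, for large $j$ we have $\eta>1$ on $F$ and outside $B_{2^j}$. Thus $\zeta=(1-\eta)_+^{2p}$ belongs to $C_c^2(D)$ and equals $1$ near $0$. As $(1-\eta)_+^{2p-2}=\zeta^{1/q}$,
\[
|\Delta\zeta|+\frac{|\nabla\zeta|}{|z|}\le C\,\zeta^{1/q}\,Q\eta .
\]
Let $u=U_F$. In the formula $u(0)=-\int g\,\Delta(\zeta u)\,dz$ we use \eqref{eq} and integrate by parts the term containing $\nabla u$. Since $|\nabla g|=(N-2)g/|z|$, Young's inequality then yields
\begin{equation}\label{young}
\begin{split}
u(0)+\int g\zeta u^q\,dz&=\int u\,(g\Delta\zeta+2\nabla g\cdot\nabla\zeta)\,dz\\
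&\le C\int g\,u\zeta^{1/q}\,Q\eta\,dz\le\int g\zeta u^q\,dz+C\,\E(Q\eta).
\end{split}
\end{equation}
All the integrals are finite, so $u(0)\le C(2^{-j\alpha}+S)$ by \eqref{cost}. Letting $j\to\infty$ and $S\downarrow W_F(0)$, we get $U_F(0)\le CW_F(0)$. Theorem \ref{t:main} is proved.\qed

\head{Proof of Theorem \ref{t:wiener}.}
Let $y=0\in F$. Sufficiency follows as in \cite{MV2}. If $|x|\le2^{-m-2}$, then $F_m\subset F_{m-1}(x)\cup F_m(x)\cup F_{m+1}(x)$. A dilation by $2$ or $1/2$ changes capacity by at most a constant factor \cite[Section 5.2]{AH}. Hence, for $x\in D$,
\[
\sum_{2^{-m-2}\ge|x|}2^{m\alpha}a_m\le CW_F(x)\le CU_F(x),
\]
and the left side tends to $W_F(0)$ as $x\to0$.

Conversely, let $W_F(0)<\infty$ and choose $b_m>a_m$ with $S<\infty$. We repeat the upper estimate with the pole spread out. For $n\ge1$ let $\varepsilon=2^{-n}$ and $g_\varepsilon(z)=c_N(\varepsilon^2+|z|^2)^{(2-N)/2}$. Then
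\[
g_\varepsilon\le g,\qquad|\nabla g_\varepsilon|\le\frac{Cg_\varepsilon}{\varepsilon+|z|},\qquad-\Delta g_\varepsilon\ge C^{-1}\varepsilon^{-N}\one_{T_n}.
\]
Define $Q_\varepsilon$ like $Q$, with $\varepsilon+|z|$ in place of $|z|$. Since $2p\le N$, we have $\Cq(\{0\})=0$ \cite[Section 2.6]{AH}. Lemma \ref{l:cut}, with $b$ small, gives $0\le\psi\in C_c^\infty(B_{\varepsilon/2})$ such that $\psi(0)>1$ and $\int g_\varepsilon(Q_\varepsilon\psi)^p\,dz\le1$.

Add $\psi$ to the right side of \eqref{eta}. For large $j$ we again have $\eta>1$ on $F$, so that $\zeta\in C_c^2(D)$. As in \eqref{cost}, $\int g_\varepsilon(Q_\varepsilon\eta)^p\,dz\le C(1+S)$. The computation \eqref{young} holds with $g_\varepsilon$, $Q_\varepsilon$ and $\int(-\Delta g_\varepsilon)\zeta u\,dz$ in place of $g$, $Q$ and $u(0)$. It gives
\[
\frac1{|T_n|}\int_{T_n\cap D}\zeta\,U_F\,dz\le C(1+S).
\]
On $T_n$ only the summands of $\eta$ with $|m-n|\le1$ are present. The mean of $\eta^p$ over $T_n$ is therefore at most $C(b_{n-1}+b_n+b_{n+1})$, which tends to $0$. So, for large $n$, we have $\eta\le1/2$ on at least half of $T_n$ in measure. Such points lie in $D$ and satisfy $\zeta\ge4^{-p}$. At one of them, $x_n$, we must have $U_F(x_n)\le C(1+S)$. Since $x_n\to0$, $U_F$ does not blow up at $0$.\qed

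\head{Proof of Theorem \ref{t:unique}.}
We use two standard properties of the fine topology \cite[Chapter 6]{AH}. A non-empty finely open set has positive Lebesgue measure. The precise representative of a $W^{2,p}_{\rm loc}$ function is finely continuous outside a set of capacity zero.

Let $u$ be a large solution and $0\in D$. By the strong maximum principle $u$ is positive, hence smooth. Let $k\to\infty$ through regular values of $u$. The component $\Omega_k$ of $\{u<k\}$ containing $0$ is smooth and relatively compact in $D$, and $u=u_{\Omega_k,k}$ there. Let $f_k,\omega_k$ be given by Lemma \ref{l:green}. The mass of $\omega_k$ tends to $0$. A subsequence of $(f_k)$ converges weakly in $L^p(D,g\,dz)$ to some $f\ge0$ with $\E(f)\le Cu(0)$.

Integrate the identity $g=g*(gf_k)+g*\omega_k$ over a bounded Borel set $B\subset F$. Since $g*\one_B$ and $D$ are bounded, we may pass to the limit. It follows that $v=g*(gf)$ equals $g$ almost everywhere on $F$.

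The function $v$ lies in $W^{2,p}_{\rm loc}(\R^N\setminus\{0\})$. Being superharmonic, it is its own precise representative. Every fine neighborhood of a point of $\tilde F_0$ meets $F_0$ in a set of positive measure, and so contains points where $v=g$. Thus $v=g$ at each point of $\tilde F_0$ where $v$ is finely continuous, hence on $F$ outside a set of capacity zero. Lemma \ref{l:sum} gives $W_F(0)\le Cu(0)$. The origin was an arbitrary point of $D$, so Theorem \ref{t:main} shows that $U_F\le Mu$ for every large solution $u$, with $M=M(N,q)$.

We conclude by the convexity argument of Marcus and V\'eron \cite{MV1}. Let $\delta=1/(2M)$ and $w=u-\delta(U_F-u)$, so that $w\ge u/2$. Since $u=(w+\delta U_F)/(1+\delta)$, convexity shows that $w$ is a supersolution, while $u/2$ is a subsolution. Between them lies a solution $u_1$. It is large, and $U_F-u_1\ge(1+\delta)(U_F-u)$. Iterating, we obtain $U_F\ge(1+\delta)^n(U_F-u)$ for all $n$. Hence $u=U_F$.\qed

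\end{document}
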